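\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\so}{\mathfrak{so}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sm}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\Vs}{\operatorname{Vec}}
\newcommand{\Sem}{\mathbf{Sem}}
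\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\pt}{\mathrm{pt}}

\title{A Vandermonde determinant and the Witt classes of $\so(2r)_{2r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rowell, Ruan and Wang showed that the modular categories $\so(2r)_{2r}$ yield infinitely many Witt classes of order 2 that are independent modulo the pointed and Ising classes. We give a short proof. The relevant Weyl denominator is a Vandermonde determinant of cosines, which the Galois group permutes up to sign. This gives a closed formula for the signature, and the theorem reduces to counting the even integers between $p/4$ and $p/2$ for a prime $p$. The same formula leads to a stronger form of their comparison with the type $B$ classes, and to a proof by hand that $\so(8)_8$ has a simple, unpointed, completely anisotropic Witt representative.
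\end{abstract}

\maketitle

\section{Introduction}

The Witt group $\WW$ of Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO} consists of non-degenerate braided fusion categories taken modulo Drinfeld centers. Conformal embeddings supply many relations in $\WW$, but it is harder to prove that a relation fails. For this purpose Ng, Rowell, Wang and Zhang \cite{NRWZ} introduced the \emph{signature}, which records the signs of the Galois conjugates of $\sqrt{\FPdim(\CC)}$, and applied it to the categories $\BB_b=\so(2b+1)_{2b+1}$.

Rowell, Ruan and Wang \cite{RRW} then considered the modular categories $\DD_r$ obtained from $\so(2r)_{2r}$ by condensing the invertible bosons and, for odd $r$, removing a semion. Their main theorem concerns those $r$ for which $2r-1$ is a prime congruent to $7$, $9$ or $11$ modulo $16$. The classes $[\DD_r]$ with $2r-1\equiv 9$ form a basis of an infinite elementary abelian $2$-group that meets the subgroup generated by the pointed and Ising classes trivially, and so do the classes with $2r-1\equiv 7$ or $11$ \cite[Thms.~4.5, 4.6, 4.9, 4.10]{RRW}. They also separate the classes with $2r-1\equiv23\pmod{160}$ from the type $B$ classes of \cite{NRWZ}, and they answer \cite[Question~6.8]{DMNO} by showing that $\DD_4$ is simple, unpointed and completely anisotropic.

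We reprove these results. Theorem~\ref{thm:main} treats the three families together, modulo all categories of integer Frobenius--Perron dimension. Its proof rests on two observations. First, $\sqrt{\dim(\DD_r)}$ is the square root of a rational number divided by a Vandermonde determinant, and the sign of a conjugate of this determinant can be read from a signed permutation. This replaces the count of roots by height, the periodicity statement and the sums of floor functions in \cite{RRW}. Second, we evaluate signatures at a \emph{square} in the Galois group, where every quadratic character is trivial. This disposes of the pointed and Ising classes at once, with no Jacobi symbols or central charges.

The plan of isolating one prime at a time with the signature is that of \cite{NRWZ,RRW}, and the automorphisms used for the main theorem in \cite{RRW} also act on $p$-th roots of unity with exponent $\pm2^{\pm1}$. Reading a Galois sign from a permutation of trigonometric values is a classical idea, familiar from the lemmas of Gauss and Zolotarev and from Schur's evaluation of the Gauss sum. For anisotropy we use the parity rule of Coste and Gannon \cite{CG} in place of the computer calculations in \cite{RRW}. Gannon \cite{Gan} applies this rule to \'etale algebras in general, and the anisotropy of $\DD_4$ can also be deduced from his Table~1.1. For simplicity \cite{RRW} appeals to Schopieray's classification \cite{Sch20}; we argue directly for $\DD_4$, the only case needed. No result of \cite{RRW} is used.

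Sections~\ref{sec:prelim} and~\ref{sec:data} collect standard facts and define $\DD_r$. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:B} extends it to independence modulo the type $B$ classes of prime rank, and Section~\ref{sec:S} deals with $\DD_4$.

\section{Preliminaries and notation}\label{sec:prelim}

Our general reference is \cite{EGNO}. Categories are over $\mathbb{C}$, and pseudounitary categories carry the spherical structure with positive dimensions. We write $d_X$ and $\theta_X$ for the dimension and twist of a simple object, and $\RR'$ for the centralizer of a fusion subcategory $\RR$. Put $\zeta_n=e^{2\pi i/n}$ and $\Gamma=\gal(\bar\BQ/\BQ)$. A \emph{character} will always mean a homomorphism to $\{\pm1\}$.

\subsection{Local modules}\label{subsec:local}
Let $\CC$ be a non-degenerate braided fusion category. If $\RR\subset\CC$ is a fusion subcategory with $\RR\cap\RR'=\Vs$, then $\CC\cong\RR\bt\RR'$ \cite[Thm.~4.2]{Mug}. We need the following facts about a connected \'etale algebra $A\in\CC$, all from \cite[Sec.~3 and Prop.~5.4]{DMNO}.
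\begin{itemize}
\item The category $\CC_A^0$ of local modules is non-degenerate and Witt equivalent to $\CC$.
\item A connected \'etale algebra in $\CC_A^0$ is also a connected \'etale algebra in $\CC$.
\item The regular algebra $A$ of a Tannakian subcategory $\EE$ is connected \'etale. In this case $F(X)=X\ot A$ defines a tensor functor $\EE'\to\CC_A^0$, and every simple object of $\CC_A^0$ is a summand of some $F(X)$.
\end{itemize}

\subsection{The signature}
The signature of $\CC$ is the function
\[
\e_\CC:\Gamma\to\{\pm1\},\qquad \e_\CC(\sm)=\sgn\sm\big(\sqrt{\FPdim(\CC)}\big).
\]
It is multiplicative under $\bt$. It is trivial on Drinfeld centers, because $\sqrt{\FPdim(\ZZ(\mathcal A))}=\FPdim(\mathcal A)$ is totally positive. Thus it defines a homomorphism $w\mapsto\e_w$ on $\WW$ \cite[Thm.~3.4]{NRWZ}.

Let $\WW_\BZ\subset\WW$ be the subgroup of classes represented by categories of integer Frobenius--Perron dimension. It contains the subgroup $\WW_\pt$ of pointed classes and the class of every Ising category $\II$. For $w\in\WW_\BZ$ we have $\e_w(\sm)=\sm(\sqrt N)/\sqrt N$ for some positive integer $N$, so $\e_w$ is a character of $\Gamma$.

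\section{The categories $\so(2r)_{2r}$ and their local modules}\label{sec:data}

\subsection{Dimensions and twists}
Let $r\ge4$, and put $\CC_r=\so(2r)_{2r}$, $n=2r-1$ and $m=r-1$. In the usual orthonormal coordinates, the simple objects are the dominant weights $\la$ with $\la_1+\la_2\le 2r$, the Weyl vector is $\rho=(m,\dots,1,0)$, and the shifted level is $2n$. Pairing the roots $e_i-e_j$ and $e_i+e_j$ turns the Weyl denominator into a Vandermonde determinant:
\[
\Delta(x):=\prod_{\alpha>0}2\sin\frac{\pi(\alpha|x)}{2n}
=\prod_{i<j}\Big(2\cos\frac{\pi x_j}{n}-2\cos\frac{\pi x_i}{n}\Big).
\]
In particular,
\begin{equation}\label{eq:vand}
\Delta_r:=\Delta(\rho)=\prod_{0\le a<a'\le m}(y_a-y_{a'}),\qquad y_a=2\cos\frac{\pi a}{n},\qquad y_0>\dots>y_m>0.
\end{equation}
With $x=\la+\rho$, the standard formulas \cite[Sec.~3.3, Thm.~3.3.20]{BK} read
\begin{equation}\label{eq:data}
\sqrt{\dim(\CC_r)}=\frac{2(2n)^{r/2}}{\Delta_r},\qquad
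d_\la=\frac{\Delta(x)}{\Delta_r}>0,\qquad
\theta_\la=\exp\frac{\pi i\,(|x|^2-|\rho|^2)}{2n}.
\end{equation}
So $\CC_r$ is pseudounitary, and $\dim(\CC_r)=\FPdim(\CC_r)$.

\subsection{The categories $\DD_r$}
The invertible objects of $\CC_r$ are $0$, $2r\om_1$, $2r\om_{r-1}$ and $2r\om_r$ \cite{Fuc}. Their twists are $1,1,i^{r^2},i^{r^2}$. For even $r$ they span a Tannakian subcategory with group $(\BZ/2\BZ)^2$. We let $A$ be its regular algebra and set $\DD_r=(\CC_r)_A^0$.

For odd $r$ they form a cyclic group, and we take $A=\one\oplus 2r\om_1$. Then $F(2r\om_r)$ is a local module of order $2$ and twist $i$, so it generates a copy of the semion category $\Sem$. We define $\DD_r$ as its centralizer, so that $(\CC_r)_A^0\cong\Sem\bt\DD_r$. Hence
\begin{equation}\label{eq:class}
[\CC_r]=[\DD_r]\quad(r\text{ even}),\qquad [\CC_r]=[\Sem][\DD_r]\quad(r\text{ odd}).
\end{equation}

The conformal embedding $\so(2r)_{2r}\times\so(2r)_{2r}\subset\so(4r^2)_1$ gives $[\CC_r]^2=[\so(4r^2)_1]$ \cite[Sec.~6]{DMNO}. The category $\so(4r^2)_1$ is pointed, with group $(\BZ/2\BZ)^2$ and twists $1,-1,i^{r^2},i^{r^2}$. It is therefore $\ZZ(\Vs_{\BZ/2\BZ})$ for even $r$ and $\Sem\bt\Sem$ for odd $r$. In both cases
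\begin{equation}\label{eq:order}
[\DD_r]^2=[\Vs].
\end{equation}

\section{Independence of the classes $[\DD_r]$}\label{sec:main}

\begin{lem}\label{lem:sign}
Let $y_0>\dots>y_m>0$ be real numbers, let $\phi$ be a permutation of $\{0,\dots,m\}$, and let $\eta_0,\dots,\eta_m\in\{\pm1\}$. Then
\[
\sgn\prod_{a<a'}\big(\eta_a y_{\phi(a)}-\eta_{a'}y_{\phi(a')}\big)=\sgn(\phi)\prod_a\eta_a^{\,m-\phi(a)}.
\]
\end{lem}

\begin{proof}
Each factor has the sign of its larger term, which is $\eta_a$ if $\phi(a)<\phi(a')$ and $-\eta_{a'}$ otherwise. So every inversion of $\phi$ contributes $-1$, and $\eta_a$ appears once for each of the $m-\phi(a)$ values of $\phi$ exceeding $\phi(a)$.
\end{proof}

For $k$ prime to $n=2r-1$, let $\phi_k$ be the permutation of $\{0,\dots,m\}$ defined by $\phi_k(a)\equiv\pm ka\pmod n$. Put
\[
f_n(k)=\#\{a: a\text{ is even and }\phi_k(a)\text{ is odd}\}.
\]
Note that $f_n(1)=0$ and $f_n(-k)=f_n(k)$.

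\begin{prop}\label{prop:D}
There is a character $\chi_r$ of $\Gamma$ such that, whenever $\sm(\zeta_n)=\zeta_n^k$,
\[
\sgn\sm(\Delta_r)=\sgn(\phi_k)\,(-1)^{f_n(k)}\qquad\text{and}\qquad \e_{\DD_r}(\sm)=\chi_r(\sm)\,(-1)^{f_n(k)}.
\]
\end{prop}

\begin{proof}
Since $n$ is odd, $\zeta=-e^{\pi i/n}$ is an $n$-th root of unity. We have $y_a=(-1)^a(\zeta^a+\zeta^{-a})$, and hence $\sm(y_a)=(-1)^{a+\phi_k(a)}y_{\phi_k(a)}$. Apply Lemma~\ref{lem:sign} to \eqref{eq:vand}. As $\sum_a(a+\phi_k(a))$ is even, the resulting exponent of $-1$ is
\[
\sum_a\big(a+\phi_k(a)\big)\big(m-\phi_k(a)\big)\equiv\sum_a(a+1)\,\phi_k(a)\equiv f_n(k)\pmod 2.
\]
This is the first formula. The second follows from \eqref{eq:data} and \eqref{eq:class}, because $\sgn(\phi_k)$, the signature of $\Sem$, and the sign of $\sm\big((2n)^{r/2}\big)$ are characters as functions of $\sm$.
\end{proof}

Let $R$ be the set of $r$ such that $2r-1$ is a prime congruent to $7$, $9$ or $11$ modulo $16$. By Dirichlet's theorem, each of the three families is infinite. Let $H\subset\WW$ be the subgroup generated by $\{[\DD_r]\}_{r\in R}$.

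\begin{thm}\label{thm:main}
The classes $[\DD_r]$, $r\in R$, have order $2$ and form a basis of $H\cong(\BZ/2\BZ)^{\oplus\BN}$. Moreover, $H\cap\WW_\BZ=\{[\Vs]\}$. In particular, $H$ meets $\langle\WW_\pt,[\II]\rangle$ trivially.
\end{thm}

\begin{proof}
By \eqref{eq:order}, it is enough to find for each $r\in R$ an element $\sm\in\Gamma$ with
\begin{equation}\label{eq:detect}
\e_{\DD_r}(\sm)=-1,\qquad \e_{\DD_s}(\sm)=1\quad(s\in R,\ s\ne r),\qquad \e_w(\sm)=1\quad(w\in\WW_\BZ).
\end{equation}
Let $p=2r-1$. Since $p\equiv\pm1$ or $3\pmod 8$, one of $2$ and $-2$ is a square modulo $p$. So there is $\tau\in\Gamma$, fixing all roots of unity of order prime to $p$, such that $\sm=\tau^2$ sends $\zeta_p$ to $\zeta_p^{\pm2}$. Every character is trivial on the square $\sm$. With Proposition~\ref{prop:D}, this gives the last two conditions in \eqref{eq:detect}, and also $\e_{\DD_r}(\sm)=(-1)^{f_p(2)}$.

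Now $\phi_2(a)=2a$ is even for $a<p/4$, while $\phi_2(a)=p-2a$ is odd for $a>p/4$. Therefore
\begin{equation}\label{eq:count}
f_p(2)=\#\{a\text{ even}: p/4<a<p/2\}=\lfloor p/4\rfloor-\lfloor p/8\rfloor.
\end{equation}
The right side equals $1$ at $7$, $9$ and $11$, and grows by $2$ when $p$ grows by $16$. So $f_p(2)$ is odd.
\end{proof}

\begin{cor}
The identity of $\WW/\langle\WW_\pt,[\II]\rangle$, which is also the image of $[\Sem]^2$, has infinitely many square roots.\qed
\end{cor}

\section{Comparison with the type $B$ classes}\label{sec:B}

Let $b=2m+1\ge3$ and $\BB_b=\so(2b+1)_{2b+1}$. This category is pseudounitary, its shifted level is $4b$, and its Weyl vector is $\frac12(2b-1,\dots,3,1)$. Pairing the long roots as before, \cite[Thm.~3.3.20]{BK} gives
\begin{equation}\label{eq:B}
\sqrt{\dim(\BB_b)}=\frac{2(4b)^{b/2}}{\Sigma\,\Pi},\qquad
\Sigma=\prod_u2\sin\frac{\pi u}{8b},\qquad
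\Pi=\prod_{u<u'}\Big(2\cos\frac{\pi u}{4b}-2\cos\frac{\pi u'}{4b}\Big),
\end{equation}
where $u$ and $u'$ run over $1,3,\dots,2b-1$.

For $|c|\le m$, let $v_c$ be whichever of $2c+b$ and $2c-b$ is congruent to $1$ modulo $4$. We read the index $c$ modulo $b$. The $v_c$ are exactly the integers $v\equiv1\pmod4$ with $|v|<2b$, so $|v_c|$ runs over $1,3,\dots,2b-1$. For $k$ prime to $b$, put
\[
h(c)=\frac{v_c-1}{4},\qquad g_b(k)=\#\{c\in\BZ/b\BZ: h(c)\text{ is even and }h(kc)\text{ is odd}\}.
\]

\begin{prop}\label{prop:B}
\begin{itemize}
\item[(i)] There is a character $\chi'_b$ of $\Gamma_0=\gal(\bar\BQ/\BQ(\zeta_{16}))$ such that $\e_{\BB_b}(\sm)=\chi'_b(\sm)(-1)^{g_b(k)}$ whenever $\sm\in\Gamma_0$ and $\sm(\zeta_b)=\zeta_b^k$.
\item[(ii)] We have $g_b(1)=0$ and $g_b(k)+g_b(-k)+g_b(-1)\equiv f_b(k)\pmod2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Choose $k\equiv1\pmod{16}$, so that $\sm(\zeta_{16b})=\zeta_{16b}^k$. Write $kv_c=v_{kc}+4bt_c$ with $t_c\in\BZ$, and let $s_c=\sgn v_c$. Let $\psi_k$ be multiplication by $k$ on $\BZ/b\BZ$.

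The automorphism $\sm$ sends $\cos(\pi v_c/4b)$ to $(-1)^{t_c}\cos(\pi v_{kc}/4b)$. The number of $u$ exceeding $|v_{kc}|$ is odd exactly when $v_{kc}<0$. So Lemma~\ref{lem:sign} gives $\sgn\sm(\Pi)=\sgn(\psi_k)\prod_cs_{kc}^{t_c}$.

Next, $\sm$ sends $\sin(\pi|v_c|/8b)$ to $s_c\sin(\pi v_{kc}/8b+t_c\pi/2)$. Since $|\pi v_{kc}/8b|<\pi/4$, this number has sign $s_c\,s_{kc}^{t_c+1}(-1)^{\lfloor t_c/2\rfloor}$. On multiplying, the signs $s_c$ cancel and we obtain
\[
\sgn\sm(\Sigma\,\Pi)=\sgn(\psi_k)\,(-1)^{\sum_c\lfloor t_c/2\rfloor}.
\]
Reducing the definition of $t_c$ modulo $8$ gives $t_c\equiv h(c)+h(kc)\pmod 2$. As $\psi_k$ is a permutation, exactly $2g_b(k)$ of the $t_c$ are odd. Also $4b\sum_ct_c=(k-1)\sum_cv_c$, so $4$ divides $\sum_ct_c$. Hence
\[
\sum_c\lfloor t_c/2\rfloor=\frac12\sum_ct_c-g_b(k)\equiv g_b(k)\pmod2,
\]
and (i) follows from \eqref{eq:B}.

(ii) Clearly $g_b(1)=0$. For $|c|\le m$ we have $v_c-v_{-c}=4c$, so $h(c)+h(-c)\equiv|c|$ and $h(kc)+h(-kc)\equiv\phi_k(|c|)$ modulo $2$. Since $g_b(k)\equiv\sum_c(1+h(c))h(kc)$, pairing $c$ with $-c$ gives
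\[
g_b(k)+g_b(-k)\equiv\sum_{|c|\le m}(1+h(c))\,\phi_k(|c|)\equiv\sum_{a=1}^ma\,\phi_k(a)\pmod 2.
\]
The case $k=1$ says that $g_b(-1)\equiv\sum_aa=\sum_a\phi_k(a)$. Adding the two congruences gives $\sum_a(a+1)\phi_k(a)\equiv f_b(k)$.
\end{proof}

Let $G\subset\WW$ be generated by $\WW_\BZ$ and the classes $[\BB_\ell]$ for all odd primes $\ell$. It contains the group $G_{\mathbf p}$ of \cite{NRWZ}, so the following theorem includes \cite[Thm.~5.3]{RRW}.

\begin{thm}\label{thm:B}
We have $H\cap G=\{[\Vs]\}$.
\end{thm}

\begin{proof}
Suppose that $\prod_{s\in S}[\DD_s]=w_0\prod_\ell[\BB_\ell]^{j_\ell}$, where $S\subset R$ is finite and nonempty and $w_0\in\WW_\BZ$. Choose $r\in S$, and take $p$ and $\sm$ as in the proof of Theorem~\ref{thm:main}. Let $\gamma\in\Gamma$ invert $\zeta_p$ and fix all roots of unity of order prime to $p$. Consider the homomorphism
\[
\delta:\WW\to\{\pm1\},\qquad \delta(w)=\e_w(\sm)\,\e_w(\gamma)\,\e_w(\sm\gamma).
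\]
Characters cancel in this product. By Propositions~\ref{prop:D} and~\ref{prop:B}, $\delta$ is trivial on $w_0$, on every $[\DD_s]$ with $s\in S$, and on $[\BB_\ell]$ for $\ell\ne p$, whereas $\delta([\BB_p])=(-1)^{f_p(2)}=-1$. So $j_p$ is even. As $\sm$ is a square in $\Gamma_0$, the right side of the relation then has signature $1$ at $\sm$. The left side has signature $-1$ there by \eqref{eq:detect}, a contradiction.
\end{proof}

\section{Property $S$ for $\DD_4$}\label{sec:S}

A non-degenerate braided fusion category has \emph{property $S$} if it is completely anisotropic (its only connected \'etale algebra is $\one$), unpointed (its only invertible object is $\one$) and simple (its only proper fusion subcategory is $\Vs$). The first lemma is known \cite{CG,Sch18,Gan}, and we recall the argument.

\begin{lem}\label{lem:parity}
Let $L$ be a connected \'etale algebra in a pseudounitary modular category $\CC$. Every simple summand $X$ of $L$ has $\theta_X=1$, and $d_X$ is totally positive.
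\end{lem}

\begin{proof}
The statement on twists is \cite[Lem.~2.2.4]{Sch18}. Let $S$ and $S^0$ be the normalized $S$-matrices of $\CC$ and $\CC_L^0$, and let $B_{M,X}\ge0$ be the multiplicity of $X$ in a simple local module $M$. Then $BS=S^0B$ \cite[Thms.~4.1, 4.5]{KO}. For $\sm\in\Gamma$ there are signed permutation matrices $P,P^0$ with $\sm(S)=PS$ and $\sm(S^0)=P^0S^0$ \cite{CG}. Write $P_{X,\hat\sm X}=\eta(X)$ for the nonzero entries of $P$.

Applying $\sm$ to $BS=S^0B$ gives $BP=P^0B$. In each row of $P^0B$, the nonzero entries have the same sign. The row indexed by $L$ thus shows that $\eta(X)=\eta(\one)$ for every summand $X$ of $L$. So $\sm(d_X)=\sm(S_{X,\one}/S_{\one,\one})=S_{\hat\sm X,\one}/S_{\hat\sm\one,\one}>0$.
\end{proof}

\begin{lem}\label{lem:twist}
A simple object $\la$ of $\CC_4$ with trivial twist and totally positive dimension is invertible.
\end{lem}

\begin{proof}
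Let $x=\la+\rho$. By \eqref{eq:data}, $|x|^2\equiv14\pmod{28}$. Half-integral vectors have odd $|x|^2$, so $x$ is integral, with exactly two odd entries. Replace each $x_i$ by the representative of $\pm x_i$ modulo $14$ in $\{0,\dots,7\}$. Since $\Delta(x)\ne0$, we obtain a set $U$ of four numbers. Two of them are odd, their squares sum to $0$ modulo $7$, and $\Delta(x)=|\Delta(U)|$.

The pairs $\{0,7\},\{1,6\},\{3,4\},\{2,5\}$ have squares $0,1,2,4$ modulo $7$. Suppose $U$ contains a whole pair, with square $s$. Then $-2s$ is a sum of two squares different from $s$. This is impossible for $s=0$, since $-1$ is not a square. For $s\neq0$, division by $s$ would make $5$ a sum of two elements of $\{0,2,4\}$ modulo $7$, which it is not. So $U$ has one element from each pair. Replacing $U$ by $7-U$ negates all four cosines and preserves $|\Delta(U)|$, so we may assume $0\in U$. This leaves
\[
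\{0,1,2,3\},\qquad\{0,3,5,6\},\qquad\{0,1,4,5\},
\]
which are the reductions of $\rho$, $3\rho$ and $9\rho$.

Let $\tau\in\Gamma$ send $\zeta_{14}$ to $\zeta_{14}^3$. It has order $3$ on $\BQ(\cos\frac\pi7)$, and we have shown that $d_\la=|\tau^j(\Delta_4)|/\Delta_4$ for some $j\in\{0,1,2\}$. The permutations $\phi_3$ and $\phi_9$ are the two $3$-cycles on $\{1,2,3\}$, and both send $2$ to an odd number. By Proposition~\ref{prop:D}, $\tau(\Delta_4)$ and $\tau^2(\Delta_4)$ are both negative. If $j\ne0$, it follows that $\tau^j(d_\la)=-\tau^{2j}(\Delta_4)/\tau^j(\Delta_4)<0$. Hence $j=0$ and $d_\la=1$.
\end{proof}

The last lemma uses standard fusion rules of $\CC_4$ \cite{AP,Fuc}. Tensoring $\la$ with $\om_1$ gives the sum of those $\la\pm e_i$ that label simple objects. If $\la+\mu$ labels a simple object, then $\la\ot\mu$ decomposes classically. The nontrivial invertible objects act by symmetries of the affine Dynkin diagram that move the affine node, and their common centralizer is spanned by the weights in the root lattice.

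\begin{lem}\label{lem:adjoint}
The object $X=F(\om_2)$ is simple and generates $\DD_4$. Its square $X\ot X$ has exactly seven simple summands, which include $\one$ and $X$.
\end{lem}

\begin{proof}
The adjoint representation $\om_2$ of $\so(8)$ satisfies
\[
\om_2\ot\om_2=0\oplus\om_2\oplus2\om_1\oplus2\om_3\oplus2\om_4\oplus2\om_2\oplus(\om_1+\om_3+\om_4),
\]
where the terms on the right denote highest weights. Each of them has affine Dynkin label at least $4$ and all other labels at most $2$. So a nontrivial invertible object $J$ takes none of these weights to a weight in the list. Since $\Hom(F(\la),F(\mu))=\bigoplus_J\Hom(\la,J\ot\mu)$, with $J$ running over all invertible objects, $F$ sends the seven summands to simple objects.

Let $\la$ be a simple object in the root lattice. Repeatedly moving its last nonzero coordinate one step towards $0$ leads to $0$ in an even number of steps, always through simple objects. So $\la$ occurs in a power of $\om_1\ot\om_1=0\oplus\om_2\oplus2\om_1$, and hence in a power of $\om_2$. By Section~\ref{subsec:local}, $X$ generates $\DD_4$.
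\end{proof}

\begin{thm}\label{thm:S}
The category $\DD_4$ has property $S$, and its Witt class has order $2$.
\end{thm}

\begin{proof}
The order is given by Theorem~\ref{thm:main}, since $4\in R$.

Let $L\in\DD_4$ be a connected \'etale algebra. It is also one in $\CC_4$, where it is a sum of invertible objects by Lemmas~\ref{lem:parity} and~\ref{lem:twist}. Every simple summand of $L$ in $\DD_4$ is therefore a quotient of $F(J)\cong\one$ for some invertible $J$. As $L$ is connected, $L=\one$. Thus $\DD_4$ is completely anisotropic.

Let $Y\in\DD_4$ be invertible. Its double braiding with $X$ is a scalar $z$, and $z^2=z$ because $X$ is a summand of $X\ot X$. So $Y$ centralizes the generator $X$, and $Y=\one$ by non-degeneracy. Thus $\DD_4$ is unpointed.

Finally, let $\RR\subset\DD_4$ be a fusion subcategory. By Deligne's theorem \cite[Sec.~9.9]{EGNO}, the symmetric category $\RR\cap\RR'$ is $\Vs$ or $\operatorname{sVec}$, or contains a nontrivial Tannakian subcategory. The last two cases have just been excluded, so $\DD_4\cong\RR\bt\RR'$. Write $X=X_1\bt X_2$. The numbers of simple summands of $X_1\ot X_1$ and $X_2\ot X_2$ have product $7$, so one of these objects is simple. It contains $\one$, so the corresponding $X_i$ is invertible and hence trivial. The generator $X$ then lies in $\RR$ or in $\RR'$, which means that $\RR=\DD_4$ or $\RR=\Vs$.
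\end{proof}

\end{document}
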